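\documentclass[a4paper,11pt,DIV=11,headings=small,abstract=on]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\drm}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Eins}{\mathbf{1}}
\newcommand{\const}{C_{\mathrm{obs}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Control cost estimates for the abstract heat equation without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naki\'c, T\"aufer, Tautenhahn and Veseli\'c showed that a spectral inequality for a non-negative self-adjoint operator implies null-controllability of the associated heat equation, with a cost that is explicit in the time and in the constants of the inequality. We give a short proof of their theorem in its full generality, including unbounded control operators. The proof uses neither a recursion nor a telescoping series. We apply the spectral inequality at each time with a moving cutoff and integrate once. What remains is an elementary inequality for each single frequency.
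\end{abstract}

\section{Introduction}

The model problem for this note is the controlled heat equation
\[
 \dot w+(-\Delta+V)w=\Eins_S u,\qquad w(0)=w_0\in L^2(\Omega),
\]
with a domain $\Omega\subset\RR^d$, a bounded potential $V$ and a control set $S\subset\Omega$. One wants to choose $u$ such that $w(T)=0$, and to know how large $u$ has to be. The answer depends on $T$ and on the geometry of $S$. The geometry is often encoded in a \emph{spectral inequality}, which bounds the norm of a function of spectral parameter at most $\lambda$ by its norm on $S$.

Naki\'c, T\"aufer, Tautenhahn and Veseli\'c \cite[Theorem~2.8]{NTTV} proved an abstract theorem which converts such an inequality into a cost estimate. For a self-adjoint operator $A\ge0$ with spectral projectors $P_A(\lambda)$, a bounded control operator $B$ and $\gamma\in(0,1)$, it says that
\[
 \norm{P_A(\lambda)\phi}^2\le d_0\euler^{d_1\lambda^\gamma}\norm{B^*P_A(\lambda)\phi}^2
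 \qquad\text{for all $\lambda>0$ and all $\phi$}
\]
implies null-controllability in every time $T>0$, with squared cost at most
\[
 \frac{C_1d_0}{T}\bigl(2d_0\norm{B}^2+1\bigr)^{C_2}
 \exp\biggl(C_3\Bigl(\frac{d_1}{T^\gamma}\Bigr)^{\frac1{1-\gamma}}\biggr).
\]
The factor $1/T$, and the fact that $d_1$ occurs only in the exponent, are what permits the homogenization limits studied there. Our aim is a simpler proof of this theorem.

The passage from spectral inequalities to null-controllability originates in \cite{LR,LZ,JL}, where a control is built on infinitely many consecutive time intervals. Miller \cite{Miller} and Tenenbaum and Tucsnak \cite{TT} worked directly with the dual observability estimate. The proof in \cite{NTTV} refines that of \cite{TT}: a recursive inequality is iterated along the times $4^{-k}T$, and the resulting series of products is estimated by a delicate choice of parameters. This was extended to Banach spaces in \cite{GST}. The shortest proofs we know of use Miller's telescoping series, see also \cite{PW,BPS}. In particular, Gabel and Seelmann \cite{GS} give a streamlined proof of this kind which, for bounded $B$, yields a constant of the above form. The lecture notes \cite{Marbach} survey these time-iteration methods, and \cite[Section~4]{Xie} is a recent instance.

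In the direct proofs just mentioned, cutting off the high frequencies produces an error which is bounded by the norm of the solution at an earlier time. That norm is unknown as well, and this forces the iteration. We do not estimate the error. It is the quadratic form of a function of $A$, and so is the main term. After an integration in time the two can therefore be compared frequency by frequency.

The comparison works for the following reason. Let the cutoff be $\lambda(t)=(a/t)^{1/(1-\gamma)}$. A large frequency $\mu$ contributes to the main term until the time $\tau=a\mu^{\gamma-1}$, and to the error afterwards. In the error it is damped by $\euler^{-2\tau\mu}$ or more, whereas during $[\tau/4,\tau/2]$ it is damped by no more than $\euler^{-\tau\mu}$. If $a$ is large enough, the surplus $\euler^{\tau\mu}=\euler^{a\mu^\gamma}$ pays for the constant in the spectral inequality.

In Section~\ref{sec:abstract} we state the theorem and compare our argument with earlier ones. Section~\ref{sec:proof} contains the proof. Section~\ref{sec:heat} records what it gives for the heat equation on $\RR^d$.

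\section{Abstract observability and null-controllability}\label{sec:abstract}

We use the setting of \cite{NTTV}. Let $X$ and $U$ be Hilbert spaces, let $A\ge0$ be self-adjoint in $X$, and let $P_A(\lambda)=\Eins_{(-\infty,\lambda]}(A)$. For $s\in\RR$ put $\norm{x}_s=\norm{(I+A^2)^{s/2}x}$. The space $X_s$ is the domain of $(I+A^2)^{s/2}$ with this norm if $s\ge0$, and the completion of $X$ in this norm if $s<0$. The spaces $X_s$ and $X_{-s}$ are dual with respect to the pivot space $X$. The semigroup $\euler^{-tA}$ acts on each of them, and it maps $X$ into every $X_s$ when $t>0$.

Fix $\beta\le0$ and $B\in\cL(U,X_\beta)$, and write $\norm B$ for the norm in this space. Then $B^*\in\cL(X_{-\beta},U)$ has the same norm. For $w_0\in X$ and $u\in L^2([0,T],U)$, the system
\begin{equation}\label{eq:system}
 \dot w+Aw=Bu,\qquad w(0)=w_0,
\end{equation}
has the mild solution $w(t)=\euler^{-tA}w_0+\int_0^t\euler^{-(t-s)A}Bu(s)\drm s$. We take this integral in $X_\beta$, so no admissibility of $B$ is needed.

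\begin{definition}
System \eqref{eq:system} is \emph{null-controllable in time $T$} if for each $w_0\in X$ some $u$ achieves $w(T)=0$. The \emph{control cost} $C_T$ is the least constant such that $u$ can always be chosen with $\norm u_{L^2([0,T],U)}\le C_T\norm{w_0}$.
\end{definition}

Throughout we abbreviate $r=\gamma/(1-\gamma)$, so that $1+r=1/(1-\gamma)$.

\begin{theorem}[{\cite[Theorem~2.8]{NTTV}}]\label{thm:main}
Let $d_0>0$, $d_1\ge0$ and $\gamma\in(0,1)$, and suppose that
\begin{equation}\label{eq:spectral}
 \norm{P_A(\lambda)\phi}^2\le d_0\euler^{d_1\lambda^\gamma}\norm{B^*P_A(\lambda)\phi}_U^2
 \qquad(\lambda>0,\ \phi\in X).
\end{equation}
Put $K_1=2d_0\euler^{-\beta}\norm B^2+1$. Then
\begin{equation}\label{eq:obs}
 \norm{\euler^{-TA}\phi}^2\le\const^2\int_0^T\norm{B^*\euler^{-tA}\phi}_U^2\drm t
 \qquad(T>0,\ \phi\in X)
\end{equation}
holds with
\begin{equation}\label{eq:const}
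 \const^2=\frac{C_1d_0}{T}K_1^{C_2}
 \exp\biggl(C_3\Bigl(\frac{d_1+|\beta|^{C_4}}{T^\gamma}\Bigr)^{\frac1{1-\gamma}}\biggr),
\end{equation}
where $C_1,\dots,C_4>0$ depend only on $\gamma$. Furthermore, \eqref{eq:system} is null-controllable in every time $T>0$, and $C_T\le\const$.
\end{theorem}

We shall prove that for any $q\ge1$ one may take
\begin{equation}\label{eq:Ci}
 C_1=8\euler^{2^r(q+1)},\qquad C_2=2^r,\qquad
 C_3=2^r\max\bigl\{4^r,(2/\gamma)^q\bigr\}^{1+r},\qquad C_4=q.
\end{equation}
The choice $q=1$ suffices for the theorem. Other values serve only to recover the explicit constants of \cite{NTTV}, see Remark~\ref{rem:constants}.

\begin{remark}
Three ingredients of our proof are taken from earlier work. The splitting \eqref{eq:split} into low and high frequencies is the first step in the direct proofs, see \cite{Miller,TT,NTTV,GS}. The scaling $\lambda\sim t^{-1/(1-\gamma)}$ is the one used in the telescoping method \cite{Miller}. The duality argument at the end is classical \cite{Douglas,DR}. What appears to be new is the reduction to a scalar inequality by exchanging the time integral and the spectral integral.

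The telescoping method continues after the splitting with a dissipation estimate, an inequality between the norms of the solution at two different times, a geometric sequence of times with matching weights, and a summation with a passage to the limit. Here these steps are replaced by Tonelli's theorem and Lemma~\ref{lem:scalar}. On the other hand, we rely on the spectral theorem, so our argument does not cover the Banach space results of \cite{GST,GS}.
\end{remark}

\begin{remark}\label{rem:constants}
With $\Theta=\gamma r$ and $\alpha=8\cdot4^{1+r}$, the constants in \cite[proof of Lemma~3.1]{NTTV} are
\begin{align*}
 C_1'&=4(2\alpha-7)4^{C_2'}, & C_2'&=3\alpha^{2+r}2^{2\Theta+3},\\
 C_3'&=\bigl(\alpha^24^{\gamma+\Theta+2}(1+2/\Theta)\bigr)^{1+r}, & C_4'&=1+\Theta.
\end{align*}
For $q=1+\Theta$, those in \eqref{eq:Ci} are no larger. Indeed, $C_4=C_4'$, and $2^r(q+1)\le\alpha2^{\Theta+1}\le C_2'$ gives $C_1\le C_1'$ and $C_2\le C_2'$. From $\ln(1/\gamma)\le1/\gamma-1=1/r\le1/\Theta$ we get $(2/\gamma)^q\le2^{1+\Theta}\euler(1+1/\Theta)$. Together with $2\cdot4^r\le\alpha$, this gives $C_3\le C_3'$.
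\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $T>0$ and $q\ge1$, and set
\begin{equation}\label{eq:a}
 L=q+1+\ln K_1\ge2,\qquad \delta=(2|\beta|/\gamma)^q,\qquad
 a=4^rd_1+\delta+L^{1-\gamma}T^\gamma.
\end{equation}
The cutoff at time $t>0$ is $\lambda(t)=(a/t)^{1/(1-\gamma)}$, so that $\lambda(t)^\gamma=(a/t)^r$. For $\mu\ge0$ define
\[
 \tau(\mu)=\min\{T,a\mu^{\gamma-1}\},\qquad k(\mu)=2d_0\norm B^2(1+\mu^2)^{|\beta|},
\]
with $\tau(0)=T$. For $t\in(0,T]$ we have $\mu\le\lambda(t)$ if and only if $t\le\tau(\mu)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi\in X$, and let $\nu$ be the spectral measure of $A$ in $\phi$, a finite measure on $[0,\infty)$. For $t\in(0,T]$ put $x=\euler^{-tA}\phi\in X_{-\beta}$ and $P=P_A(\lambda(t))$. By \eqref{eq:spectral} and $Px=x-(I-P)x$,
\begin{equation}\label{eq:split}
 \euler^{-d_1(a/t)^r}\norm{Px}^2\le d_0\norm{B^*Px}_U^2
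 \le2d_0\norm{B^*x}_U^2+2d_0\norm B^2\norm{(I-P)x}_{-\beta}^2.
\end{equation}
By the spectral theorem, this gives
\[
 \int_{\{\mu\le\lambda(t)\}}\euler^{-2t\mu-d_1(a/t)^r}\drm\nu(\mu)
 \le2d_0\norm{B^*\euler^{-tA}\phi}_U^2+\int_{\{\mu>\lambda(t)\}}k(\mu)\euler^{-2t\mu}\drm\nu(\mu).
\]
We integrate over $t\in(0,T]$ and apply Tonelli's theorem to obtain
\begin{equation}\label{eq:tonelli}
 \int g\drm\nu\le2d_0\int_0^T\norm{B^*\euler^{-tA}\phi}_U^2\drm t+\int h\drm\nu,
\end{equation}
where
\begin{equation}\label{eq:gh}
 g(\mu)=\int_0^{\tau(\mu)}\euler^{-2t\mu-d_1(a/t)^r}\drm t,\qquad
 h(\mu)=k(\mu)\int_{\tau(\mu)}^T\euler^{-2t\mu}\drm t.
\end{equation}
Lemma~\ref{lem:scalar} below states that $g(\mu)-h(\mu)\ge\frac T4\euler^{-d_1(4a/T)^r}\euler^{-2T\mu}$. In particular $0\le h\le g\le T$, so $\int h\drm\nu$ is finite and may be subtracted in \eqref{eq:tonelli}. Since $\int\euler^{-2T\mu}\drm\nu(\mu)=\norm{\euler^{-TA}\phi}^2$, we arrive at
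\begin{equation}\label{eq:precise}
 \norm{\euler^{-TA}\phi}^2\le M^2\int_0^T\norm{B^*\euler^{-tA}\phi}_U^2\drm t,
 \qquad M^2=\frac{8d_0}{T}\,\euler^{d_1(4a/T)^r}.
\end{equation}
By $4^rd_1\le a$, the identity $r=\gamma(1+r)$, and the convexity of $y\mapsto y^{1+r}$,
\[
 d_1\Bigl(\frac{4a}{T}\Bigr)^r\le\Bigl(\frac a{T^\gamma}\Bigr)^{1+r}
 =\Bigl(\frac{4^rd_1+\delta}{T^\gamma}+L^{1-\gamma}\Bigr)^{1+r}
 \le2^r\Bigl(\frac{4^rd_1+\delta}{T^\gamma}\Bigr)^{1+r}+2^rL.
\]
Inserting $L$ and $\delta$ from \eqref{eq:a} shows $M\le\const$ with the constants \eqref{eq:Ci}. This proves \eqref{eq:obs}.

Null-controllability follows by the usual duality. Let $w_0\in X$. For $\phi\in X_{-\beta}$ define $y_\phi\in L^2([0,T],U)$ by $y_\phi(s)=B^*\euler^{-(T-s)A}\phi$. By \eqref{eq:precise}, the linear functional $y_\phi\mapsto-\langle\euler^{-TA}\phi,w_0\rangle$ is well defined and has norm at most $M\norm{w_0}$. The Riesz theorem, applied in the closure of its domain, gives $u\in L^2([0,T],U)$ with $\norm u\le M\norm{w_0}$ and
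\[
 0=\langle\euler^{-TA}\phi,w_0\rangle+\int_0^T\langle y_\phi(s),u(s)\rangle_U\drm s
 =\langle\phi,w(T)\rangle_{X_{-\beta},X_\beta}\qquad(\phi\in X_{-\beta}).
\]
Hence $w(T)=0$ and $C_T\le M\le\const$.
\end{proof}

\begin{lemma}\label{lem:scalar}
The functions in \eqref{eq:gh} satisfy $g(\mu)-h(\mu)\ge\frac T4\euler^{-d_1(4a/T)^r}\euler^{-2T\mu}$ for all $\mu\ge0$.
\end{lemma}

\begin{proof}
We first bound $k$. Put $z=2|\beta|\mu^{\gamma/q}/\gamma$. Since $(1+\mu^2)^{\gamma/(2q)}\le1+\mu^{\gamma/q}\le\exp(\mu^{\gamma/q})$, we have $(1+\mu^2)^{|\beta|}\le\euler^{qz}$. Young's inequality $qz\le q-1+z^q$ now gives
\begin{equation}\label{eq:k}
 1+k(\mu)\le K_1(1+\mu^2)^{|\beta|}\le\euler^{L+\delta\mu^\gamma}.
\end{equation}
Write $\tau=\tau(\mu)$. Restricting the integral in $g$ to $[\tau/4,\tau/2]$ yields
\begin{equation}\label{eq:g}
 g(\mu)\ge\frac\tau4\,\euler^{-\tau\mu-d_1(4a/\tau)^r}.
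\end{equation}
If $\tau=T$, then $h(\mu)=0$ and the claim follows.

Otherwise $\tau=a\mu^{\gamma-1}<T$, and so $(a/\tau)^r=\mu^\gamma$. By \eqref{eq:a},
\[
 T\mu>\tau\mu=a\mu^\gamma=(4^rd_1+\delta)\mu^\gamma+L^{1-\gamma}(T\mu)^\gamma.
\]
In particular $T\mu>L^{1-\gamma}(T\mu)^\gamma$, that is, $T\mu>L$. Consequently $\tau\mu\ge(4^rd_1+\delta)\mu^\gamma+L\ge2$. Together with \eqref{eq:g} and \eqref{eq:k}, this gives
\[
 g(\mu)\ge\frac\tau4\,\euler^{-2\tau\mu}\bigl(1+k(\mu)\bigr),\qquad
 h(\mu)\le\frac{1}{2\mu}\,\euler^{-2\tau\mu}k(\mu)\le\frac\tau4\,\euler^{-2\tau\mu}k(\mu).
\]
Thus $g(\mu)-h(\mu)\ge\frac\tau4\euler^{-2\tau\mu}\ge\frac T4\euler^{-2T\mu}$, because $t\mapsto t\euler^{-2t\mu}$ decreases for $t\ge1/(2\mu)$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:split} involves $B$ at a single time only. Hence the proof also covers the time-dependent operators of \cite[Theorem~2.11]{NTTV}. There the spaces are separable, $t\mapsto B(t)$ is measurable and essentially bounded, and \eqref{eq:spectral} holds with $B(t)$ for almost every $t$. One replaces $\norm B$ by the essential supremum of $\norm{B(t)}$, and in the duality step one applies \eqref{eq:precise} to $t\mapsto B(T-t)$.
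\end{remark}

\section{Explicit cost for the heat equation and homogenization}\label{sec:heat}

The constant $M$ in \eqref{eq:precise} is somewhat better than \eqref{eq:const}, since $K_1$ enters only through an exponent which vanishes with $d_1$. For $\beta=0$, $\gamma=1/2$ and $q=1$ we have $a=4d_1+\sqrt{LT}$, and therefore
\begin{equation}\label{eq:half}
 C_T^2\le\frac{8d_0}{T}\exp\biggl(\frac{16d_1^2}{T}+4d_1\sqrt{\frac{2+\ln K_1}{T}}\biggr).
\end{equation}

\begin{example}
Let $X=U=L^2(\RR^d)$, $A=-\Delta$ and $B=\Eins_S$. Suppose that $S$ is measurable and $(\rho,\ell)$-thick, where $\rho\in(0,1]$ and $\ell\in(0,\infty)^d$. This means that $S$ fills at least a fraction $\rho$ of every axis-parallel box with side lengths $\ell_1,\dots,\ell_d$. By Kovrijkine's theorem \cite{Kov,EV}, in the form stated in \cite[Theorem~4.4]{NTTV}, inequality \eqref{eq:spectral} holds with $\gamma=1/2$,
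\[
 d_0=(C^d/\rho)^{Cd}\quad\text{and}\quad d_1=C(\ell_1+\dots+\ell_d)\ln(C^d/\rho),
\]
where $C$ is universal. In the homogenization regime of \cite[Section~5]{NTTV}, $\rho$ is fixed and $\ell\to0$. Then $d_1\to0$, and \eqref{eq:half} gives $\limsup C_T^2\le8d_0/T$. The limit obtained from \eqref{eq:const} contains the additional factor $(2d_0+1)^{C_2}$.
\end{example}

\end{document}
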